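# Scattered nested $d$-counter languages have rank less than $\omega^{d+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lexicographic ordering of a language is scattered if the rationals do not embed into it, and its complexity is then measured by an ordinal, its rank. Iván proved Kuske's conjecture that scattered one-counter languages have rank less than $\omega^2$.

We determine the optimal bound for every number of counters. If a language is accepted by an automaton with $d$ counters and nested zero tests, then the ranks of its scattered intervals have a common bound below $\omega^{d+1}$. The language itself need not be scattered. The ordinals represented by these automata are exactly those below $\omega^{\omega^{d+1}}$. We also show that the exact rank of a scattered context-free language, and the order type of a well-ordered one, are computable, while isomorphism of scattered one-counter orderings is undecidable.

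## 1 Introduction

Ordering the words of a language lexicographically turns an automaton into a finite description of a countable linear ordering. A basic question about a class of automata is how complicated these orderings can be. For scattered orderings the standard measure is the Hausdorff rank [18]. Scattered regular languages have finite rank, and scattered context-free languages have rank less than $\omega^\omega$ [6]. Accordingly, the context-free ordinals are those below $\omega^{\omega^\omega}$ [2, 6]. Carayol and Ésik [4] extended the bound $\omega^\omega$ to the scattered intervals of arbitrary context-free languages.

Less is known about exact values. Ésik [5] showed that it is decidable whether a context-free language is scattered or well-ordered. Gelle and Iván computed the order type for well-ordered languages given by prefix grammars [7], and for context-free languages of rank at most one [8].

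Kuske [14] constructed one-counter languages of rank $\omega\times n$ for each $n$ and conjectured that $\omega^2$ is a strict upper bound. Iván [10] proved this by analysing the cycles of a transducer. He asked whether the exact rank is computable, and whether isomorphism of scattered one-counter orderings is decidable.

In this paper we extend Iván's theorem to any number of counters, remove the assumption that the language is scattered, and answer these two questions. With several counters the zero tests must be restricted: two separately testable counters accept all recursively enumerable languages, and so represent all computable ordinals. We therefore require the tested sets of counters to form a chain, as in Reinhardt's model [17]. This covers one-counter automata and all vector addition systems with states, with $\varepsilon$-transitions and with either reachability or coverability acceptance.

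The proof in [10] uses that the relevant sets of counter values are ultimately periodic. With more counters they need not even be semilinear. We use instead well-quasi-orders with amalgamation, a technique going back to Jančar [11] and to Leroux (see [15, 1]), which Bonnet [3] and Guttenberg [9] extended to zero tests. Our induction on dimension was suggested by the ranking function of Leroux and Schmitz [16].

## 2 Notation

### 2.1 Linear orderings

The order type of the integers is $\zeta$, and $\alpha\times\beta$ is the sum of $\beta$ copies of $\alpha$. An *interval* is a convex subset of an ordering. We use the rank of [6, 10]. The class $H_0$ consists of the finite orderings. For $\alpha>0$, the class $H_\alpha$ consists of the finite sums of $\zeta$-indexed sums of members of $\bigcup_{\beta<\alpha}H_\beta$. A countable ordering is scattered if and only if it lies in some $H_\alpha$, and the least such $\alpha$ is its *rank*. This differs from Hausdorff's rank by at most one. A nonzero ordinal $\gamma$ has rank $\alpha$ exactly when $\omega^\alpha\le\gamma<\omega^{\alpha+1}$.

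### 2.2 Formal languages

Let $\Sigma$ be a finite ordered alphabet and $\Sigma^\infty=\Sigma^*\cup\Sigma^\omega$. The prefix and lexicographic orders are $\le_p$ and $\le_\ell$. For a language $L$ we write $o(L)$ for its order type, $\mathbf{Pref}(L)$ for its set of prefixes, and $w^{-1}L=\{v:wv\in L\}$. Recall that two words commute if and only if they are powers of a common word.

We give $\Sigma^\infty$ its usual compact topology: finite words are isolated, and the sets $w\Sigma^\infty$ are the basic neighbourhoods of $\omega$-words. Lexicographic open intervals and rays are open. For $X\subseteq\Sigma^\infty$, let $D^0(X)$ be the closure of $X$, let $D^{\alpha+1}(X)$ be the set of accumulation points of $D^\alpha(X)$, and take intersections at limit ordinals. These Cantor–Bendixson derivatives commute with finite unions and with prefixing by a word, and $D^\alpha(D^\beta(X))=D^{\beta+\alpha}(X)$. For a language $L$, the set $D^1(L)$ consists of the $\omega$-words all of whose finite prefixes are in $\mathbf{Pref}(L)$.

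### 2.3 Nested counter automata

A *nested $d$-counter automaton* $M$ has a finite state set $Q\subseteq\mathbb N_0$, an initial state $q_0$, a set of final states, and finitely many transitions $(q,a,\lambda,z,q')$. Here $a\in\Sigma\cup\{\varepsilon\}$ is the label, $\lambda\in\{0,\dots,d\}$ is the *level*, and $z\in\mathbb Z^d$. Configurations are the vectors of $Q\times\mathbb N_0^d\subseteq\mathbb N_0^{d+1}$. The transition leads from $(q,x)$ to $(q',x+z)$, provided that $x_1=\dots=x_\lambda=0$ and $x+z\ge0$.

A run from $(q_0,0)$ to a final state is accepting. The labels of these runs form the *nested $d$-counter language* $L(M)$. For $d=1$ we obtain the one-counter languages. A configuration is *live* if a final state is reachable from it. We write $S_u$ for the set of configurations reachable from $(q_0,0)$ by a run labelled $u$.

The notation $x\xrightarrow{w}_\lambda y$ means that some run labelled $w$ leads from $x$ to $y$ using only levels at most $\lambda$. We omit $w$ when it is irrelevant. Put
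$$C_\lambda=Q\times\{0\}^\lambda\times\mathbb N_0^{d-\lambda},\qquad U_\lambda=\{0\}^{\lambda+1}\times\mathbb N_0^{d-\lambda}.$$
Untested counters can be increased throughout a run:
$$x\xrightarrow{w}_\lambda y\ \text{ and }\ g\in U_\lambda\quad\Longrightarrow\quad x+g\xrightarrow{w}_\lambda y+g.\tag{1}$$
Since $Q$ is finite, we also have
$$x+ng\in C_\lambda\ \text{ for all }n\in\mathbb N_0\quad\Longrightarrow\quad g\in U_\lambda.\tag{2}$$

## 3 Some properties of the rank

We first record the standard connection between ranks and derivatives.

**Proposition 1.** *A language $L$ belongs to $H_\alpha$ if and only if $D^\alpha(L)$ is finite. Hence the rank of a nonempty scattered language is the largest $\alpha$ with $D^\alpha(L)\ne\emptyset$.*

*Proof.* We use induction on $\alpha$, the case $\alpha=0$ being clear. By compactness, if $\alpha>0$ and $D^\alpha(K)=\emptyset$, then $D^\beta(K)$ is finite for some $\beta<\alpha$. In particular, the second assertion follows from the first.

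Suppose that $L$ is a $\zeta$-sum of languages $L_i$ of rank less than $\alpha$, so that $D^\alpha(L_i)=\emptyset$. A point of $D^0(L)$ that is neither least nor greatest lies strictly between two words of $L$. It thus has a neighbourhood meeting only finitely many $L_i$. So $D^\alpha(L)$ has at most two points, and finite sums preserve finiteness of the derivative.

Conversely, a finite set $D^\alpha(L)$ of $\omega$-words cuts $L$ into finitely many intervals. Each such interval $I$ is a $\zeta$-sum of pieces $K$ bounded on both sides by words of $I$. Then $D^\alpha(K)=\emptyset$, so each $K$ has rank less than $\alpha$. ∎

The first three of the following rules appear in [6] and [10, Proposition 1].

**Proposition 2.** *Let $K$ and $L$ be languages, scattered in items 1–3.*

1. $\mathrm{rank}(\mathbf{Pref}(L))=\mathrm{rank}(L)$.
2. $\mathrm{rank}(K\cup L)=\max(\mathrm{rank}(K),\mathrm{rank}(L))$.
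3. *If each $L_w$ is scattered of rank at most $\beta$, then $\bigcup_{w\in K}wL_w$ is scattered of rank at most $\beta+\mathrm{rank}(K)$.*
4. *If $t\in D^\beta(L)$, then $D^\alpha(Kt)\subseteq D^{\beta+\alpha}(KL)$.*

*Proof.* Items 1 and 2 follow from Proposition 1. For item 3, a point outside $D^1(K)$ has a neighbourhood meeting only finitely many sets $w\Sigma^\infty$ with $w\in K$. Thus $D^{\beta+1}(\bigcup wL_w)\subseteq D^1(K)$, which gives the bound. Item 4 follows from $Kt\subseteq D^\beta(KL)$. ∎

**Proposition 3.** *Suppose that $\emptyset\ne K\subseteq\mathbf{Pref}(L)$ and that each word of $K$ has two $\le_p$-incomparable extensions in $K$. Then $L$ is not scattered.*

*Proof.* Repeated extension produces a full binary tree of words. Its branches form a nonempty perfect subset of $D^1(L)$, which is contained in every derivative. ∎

## 4 The main result

**Theorem 1.** *For each nested $d$-counter language $L$ there is an integer $n$ such that every scattered interval of $L$ has rank at most $\omega^d\times n$. In particular, if $L$ is scattered, then $\mathrm{rank}(L)<\omega^{d+1}$.*

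In the terminology of [4], every nested $d$-counter language has FC-rank less than $\omega^{d+1}$. The theorem of [10] is the case of a scattered language with $d=1$. The bound is optimal for each $d$:

**Theorem 2.** *An ordinal is the order type of a nested $d$-counter language if and only if it is less than $\omega^{\omega^{d+1}}$. Each such ordinal is represented by a deterministic automaton with $d$ counters, no zero tests and no $\varepsilon$-transitions. In particular, every rank below $\omega^{d+1}$ occurs.*

The next two results answer the questions of [10] mentioned above.

**Theorem 3.** *Given a context-free grammar of a scattered language $L$, one can compute the Cantor normal form of $\mathrm{rank}(L)$. If $L$ is well-ordered, one can also compute that of $o(L)$. Hence isomorphism of well-ordered context-free languages is decidable.*

**Theorem 4.** *Isomorphism is undecidable for scattered one-counter languages of rank two.*

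The proof of Theorem 1 has three steps.

- We split the reachability relation, and relations defined from it, into finitely many translates of monoids, called cells (Section 5).
- We show that a certain finite pattern inside a cell can be repeated indefinitely, with a choice between two words at each repetition. The only exception is when one of its configurations lies in a set of smaller dimension (Section 6).
- By induction on dimension, a large rank forces some run to leave these exceptional sets many times. Ramsey's theorem then finds the pattern (Section 7).

Section 8 proves Theorem 2, and Section 9 proves Theorems 3 and 4.

## 5 Splitting reachability into cells

This section is a version of the arguments of [9, 15], with proofs in the form we need.

**Definition 1.** A set $X\subseteq\mathbb N_0^n$ is *amalgamable* if there are a well-quasi-order $(\Omega,\preceq)$ and a surjection $\varphi:\Omega\to X$, monotone for the componentwise order, with the following property: whenever $r\preceq r_1$ and $r\preceq r_2$, some $s\succeq r$ satisfies
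$$\varphi(s)=\varphi(r_1)+\varphi(r_2)-\varphi(r).$$
A *cell* is an amalgamable set of the form $b+P$, where $P$ is a submonoid of $\mathbb N_0^n$, not necessarily finitely generated.

**Proposition 4.** *The sets $\mathbb N_0^n$ are amalgamable. Amalgamable sets are closed under finite union, Cartesian product, projection, intersection with affine subspaces, finite intersection and composition of relations. Each of them is a finite union of cells.*

*Proof.* The first assertion is Dickson's lemma. For unions and products, take the disjoint union and the product of the well-quasi-orders. For projections, compose $\varphi$ with the projection. For an affine subspace $A$, restrict to $\varphi^{-1}(A)$. Intersection and composition are combinations of these operations.

Finally, $\Omega$ is a finite union of sets $\{s:s\succeq r\}$. The image of such a set is amalgamable and equals $\varphi(r)+P$, where $P=\{\varphi(s)-\varphi(r):s\succeq r\}$. This $P$ is a monoid by Definition 1. ∎

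**Proposition 5.** *The relations $\to_\lambda$, the sets $S_u$, and the set of live configurations are amalgamable.*

*Proof.* We first show that if $R\subseteq C_\lambda^2$ is amalgamable and closed under adding $(g,g)$ for $g\in U_\lambda$, then its reflexive transitive closure $R^*$ on $C_\lambda$ is amalgamable.

Let $\Omega$ and $\varphi$ witness the assumption. A *path* is a sequence $x_0,r_1,x_1,\dots,r_n,x_n$ with $n\ge0$, $x_i\in C_\lambda$ and $\varphi(r_i)=(x_{i-1},x_i)$. We map it to $(x_0,x_n)$. A second path is above this one if its endpoints lie in $x_0+U_\lambda$ and $x_n+U_\lambda$, respectively, and it has a subsequence of steps $r'_1,\dots,r'_n$ with $r'_i\succeq r_i$. This is a well-quasi-order by the lemmas of Dickson and Higman.

If $r'\succeq r$, then $\varphi(r)+m(\varphi(r')-\varphi(r))\in R$ for all $m\ge0$, so $\varphi(r')-\varphi(r)\in U_\lambda^2$ by (2). Take two paths above the given one, numbered $j=1,2$. Path $j$ therefore consists of portions from $x_i+f_i^j$ to $x_i+g_i^j$, where $0\le i\le n$ and $f_i^j,g_i^j\in U_\lambda$, separated by steps $r_i^j\succeq r_i$. Shifting the two $i$th portions gives a path
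$$x_i+f_i^1+f_i^2\quad R^*\quad x_i+g_i^1+f_i^2\quad R^*\quad x_i+g_i^1+g_i^2.$$
Join these paths by steps $s_i\succeq r_i$ with $\varphi(s_i)=\varphi(r_i^1)+\varphi(r_i^2)-\varphi(r_i)$. The result is above the given path and has the required endpoints.

Now let $\to_{-1}$ be the identity on configurations, and let $T_\lambda$ be the one-step relation of the transitions of level $\lambda$. Both are amalgamable. Writing $;$ for composition from left to right, put $R=(T_\lambda\,;\to_{\lambda-1})\cap C_\lambda^2$. This relation is closed under the shifts above, and
$$\to_\lambda\ =\ \to_{\lambda-1}\ \cup\ (\to_{\lambda-1};\,R^*;\,T_\lambda\,;\to_{\lambda-1}).$$
By induction, each $\to_\lambda$ is amalgamable. The live configurations are obtained from $\to_d$ by restriction and projection. The set $S_u$ is obtained in the same way from a composition of one-step relations with the reachability relation of the automaton formed by the $\varepsilon$-transitions. ∎

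## 6 Repeating a choice inside a cell

Fix $M$ and let $L=L(M)$. For each affine subspace $A\subseteq\mathbb Q^{d+1}$ and level $\lambda$, fix a finite family $\mathcal B(A,\lambda)$ of cells whose union is
$$\{(x,e,y)\in A\times C_\lambda\times A:\ x\to_\lambda e\to_\lambda y,\ \ y\text{ is live}\}.$$
We write triples of vectors as $t=(t^-,t^\circ,t^+)$. For a quintuple of vectors $h=(h_1,\dots,h_5)$, put $h'=(h_1,h_2,h_3)$ and $h''=(h_3,h_4,h_5)$.

For $B\in\mathcal B(A,\lambda)$ and a word $u$, the set
$$X(B,u)=\{h:\ h'\in B,\ h''\in B,\ h_2\in S_u\}$$
is amalgamable. Fix a decomposition of it into finitely many cells. Project each cell to the component $h_3$ and take the affine hull, which is contained in $A$. The *exceptional set* $E(A,B,u)$ is the union of those hulls that differ from $A$. It is a finite union of affine subspaces of dimension less than $\dim A$.

**Proposition 6.** *Let $B\in\mathcal B(A,\lambda)$. Suppose that the configurations $x,y,z,e_1,\dots,e_4$ and the words $u,v_1,v_2$ satisfy the following conditions.*

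1. *The triples $(x,e_1,y)$, $(x,e_2,y)$, $(x,e_3,y)$, $(y,e_4,z)$ and $(x,e_1,z)$ are in $B$.*
2. *$e_1\in S_u$ and $y\notin E(A,B,u)$.*
3. *$e_1\xrightarrow{v_1}_\lambda e_2\xrightarrow{v_2}_\lambda e_3$ and $v_1v_2\ne v_2v_1$.*

*Then $u^{-1}L$ is not scattered.*

*Proof.* Write $B=b+P$, and write the five triples, in order, as $b+p_1,\dots,b+p_5$. Let $V=A-A$ be the direction space of $A$. Each $p\in P$ has $p^-,p^+\in V$, and $p^\circ\in U_\lambda$ by (2).

The quintuple $(x,e_1,y,e_4,z)$ lies in one of the chosen cells of $X(B,u)$. Let $G$ be the monoid of that cell. Adding an element of $G$ keeps the quintuple in $X(B,u)$, so for all $h\in G$,
$$p_1+h'\in P,\qquad p_4+h''\in P,\qquad e_1+h_2\in S_u.\tag{3}$$
Moreover, $h_3,h_5\in V$, and $h_2\in U_\lambda$ by (2).

Since $y$ is not exceptional, the group $\Lambda=\{f_3-g_3:f,g\in G\}$ spans $V$. Choose $m\ge1$ with $m(V\cap\mathbb Z^{d+1})\subseteq\Lambda$. All congruences below are modulo $\Lambda$.

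*A family of choices.* For $f\in G$ define
$$\begin{aligned}r_f&=(p_4+mf'')+(m-1)p_5+p_1+(2m-2)p_2,\\ s_f&=b+r_f+p_1+p_2,\\ t_f&=b+r_f+p_2+p_3.\end{aligned}$$
By (3), $r_f+h'\in P$ for all $h\in G$, including $h=0$. Hence $s_f\in B$, and $t_f+h'\in B$ for all $h\in G$.

The triples $p_1,p_2,p_3$ have the same outer components. So the outer components of $s_f$ and $t_f$ are congruent to those of $b+p_4-p_5+p_1=(y,e_4,y)$. In particular,
$$s_f^-=s_0^-+mf_3,\qquad s_0^-\equiv y,\qquad t_f^+\equiv y.\tag{4}$$

For $i,j\in\{1,2,3\}$ put $[i,j]=(b+r_f+p_i+p_j)^\circ$. Then $[i,j]=[j,i]$, and $[i,j]$ is $e_i$ shifted by $(r_f+p_j)^\circ\in U_\lambda$. By (1) and condition 3,
$$[1,2]\xrightarrow{v_1}_\lambda[2,2]\xrightarrow{v_2}_\lambda[2,3],\qquad[1,2]\xrightarrow{v_2}_\lambda[1,3]\xrightarrow{v_1}_\lambda[2,3].$$
Thus both $v_1v_2$ and $v_2v_1$ lead from $s_f^\circ$ to $t_f^\circ$, using levels at most $\lambda$.

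*Joining the choices.* Call a word $w$ *good* if there are a triple $t$ and an element $g\in G$ such that
$$t+h'\in B\ \text{ for all }h\in G,\qquad t^+\equiv y,\qquad e_1+g_2\xrightarrow{w}_\lambda t^\circ.$$
The empty word is good, with $t=(x,e_1,y)$ and $g=0$. Every good word belongs to $\mathbf{Pref}(u^{-1}L)$, since $e_1+g_2\in S_u$ and $t^\circ$ is live.

Let $t$ and $g$ witness that $w$ is good. By (4), $t^+-s_0^-=f_3-\bar f_3$ for some $f,\bar f\in G$. Put $h=\bar f+(m-1)f\in G$. Then $t^++h_3=s_f^-$. Using (1), then $t+h'\in B$, and then $s_f\in B$, we obtain
$$e_1+(g+h)_2\ \xrightarrow{w}_\lambda\ t^\circ+h_2\ \to_\lambda\ t^++h_3=s_f^-\ \to_\lambda\ s_f^\circ.$$
Let $w\bar w$ be the label of this run. Both $w\bar wv_1v_2$ and $w\bar wv_2v_1$ are good, with witnesses $t_f$ and $g+h$. They are distinct and have the same length, so Proposition 3 applies. ∎

## 7 Induction on the dimension

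Given a run and a nonempty prefix $w$ of its label, let $c(w)$ be the configuration entered by the transition that reads the last letter of $w$. For $Z\subseteq\mathbb Q^{d+1}$, let $L(w,Z)$ be the set of words $v$ for which some accepting run has a label beginning with $wv$ and satisfies $c(w\bar v)\in Z$ for all nonempty prefixes $\bar v$ of $v$. Thus $L(w,Z)\subseteq\mathbf{Pref}(w^{-1}L)$.

**Proposition 7.** *Let $k\ge0$, and let $Z$ be the union of a finite family $\mathcal A$ of affine subspaces of dimension at most $k$. There is an integer $n$ such that $\mathrm{rank}(L(w,Z))\le\omega^k\times n$ for every word $w$ for which $w^{-1}L$ is scattered.*

*Proof.* We use induction on $k$. Let $E(w)$ be the union of the sets $E(A,B,u)$ over all $A\in\mathcal A$, all levels $\lambda$, all $B\in\mathcal B(A,\lambda)$ and all $u\le_pw$. This is a finite union of affine subspaces of dimension less than $k$, and it can only grow when $w$ is extended.

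Suppose that $w^{-1}L$ is scattered. The same then holds for all extensions of $w$. The rank of $L(w,E(w))$ is less than $\omega^k$. For $k>0$ this follows from the induction hypothesis. For $k=0$ we have $E(w)=\emptyset$ and $L(w,\emptyset)\subseteq\{\varepsilon\}$. Also, the language
$$\mathrm{Per}(w)=\bigcup_{|z|\le|w|}\mathbf{Pref}(z^*)$$
has rank at most one. Therefore
$$J(w)=\bigl(\mathrm{Per}(w)\cup L(w,E(w))\bigr)\,(\Sigma\cup\{\varepsilon\})$$
has rank at most $\omega^k$. Put $J_0(w)=\{\varepsilon\}$ and $J_{i+1}(w)=\bigcup_{v\in J_i(w)}vJ(wv)$. These languages increase with $i$, and $J_i(w)$ has rank at most $\omega^k\times i$ by Proposition 2.

By Ramsey's theorem, choose $N'$ such that every colouring of the triples of an $N'$-element set by any one of the families $\mathcal B(A,\lambda)$, $A\in\mathcal A$, has a homogeneous subset of size $9$. Then choose $N$ such that every colouring of the pairs of an $N$-element set by $\mathcal A\times\{0,\dots,d\}$ has a homogeneous subset of size $N'+1$. These numbers do not depend on $w$. It suffices to prove that $L(w,Z)\subseteq J_{2N}(w)$.

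*Marking a run.* Suppose that $v\in L(w,Z)\setminus J_{2N}(w)$, and fix a run witnessing $v\in L(w,Z)$. Starting from $w_0=w$, define prefixes of $wv$ as follows, for $i=1,\dots,N$:

- $\hat w_i$ is the shortest extension of $w_{i-1}$ with $w_{i-1}^{-1}\hat w_i\notin\mathrm{Per}(w_{i-1})$;
- $w_i$ is the shortest proper extension of $\hat w_i$ with $c(w_i)\notin E(\hat w_i)$.

Each step appends a member of $J(\bar w)$ to the current word $\bar w$. If a step were impossible, the entire remainder of $wv$ would be in $J(\bar w)$, giving $v\in J_{2N}(w)$. So all the steps are possible. Put $c_i=c(w_i)\in Z$. For $1\le i<j\le N$ we have
$$c_j\notin E(w_i),\qquad w_i^{-1}w_j\notin\mathrm{Per}(w_i).\tag{5}$$

*Finding the pattern.* Colour a pair $i<j$ by a member of $\mathcal A$ containing $c_i$, together with the highest level used between the marked occurrences of $c_i$ and $c_j$. Take a homogeneous set of size $N'+1$, of colour $(A,\lambda)$, and drop its last index. For each remaining index $j$ we have $c_j\in A$. Let $\hat e_j\in C_\lambda$ be the source of the first transition of level $\lambda$ after $c_j$. It occurs before the next mark of the homogeneous set.

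Colour each triple $i<j<l$ of remaining indices by a cell of $\mathcal B(A,\lambda)$ containing $(c_i,\hat e_j,c_l)$. Take a homogeneous set of size $9$, of colour $B$, and renumber it $1,\dots,9$. This preserves (5). Set
$$x=c_1,\quad e_1=\hat e_2,\quad e_2=\hat e_4,\quad e_3=\hat e_6,\quad y=c_7,\quad e_4=\hat e_8,\quad z=c_9.$$
Condition 1 of Proposition 6 holds by homogeneity. Let $u$, $uv_1$ and $uv_1v_2$ be the labels read up to $e_1$, $e_2$ and $e_3$. Then
$$w\le_pu\le_pw_3<_pw_4\le_puv_1\le_pw_5<_pw_6\le_puv_1v_2.$$
Condition 2 follows from (5), since $E(A,B,u)\subseteq E(w_3)$.

Finally, $0<|v_1|\le|w_5|$. If $v_1$ and $v_2$ commuted, then $v_2$ would be a prefix of $v_1^\omega$. Its factor $w_5^{-1}w_6$ would be a prefix of a power of a cyclic shift of $v_1$, and so would lie in $\mathrm{Per}(w_5)$, contrary to (5). Thus condition 3 holds too. By Proposition 6, $u^{-1}L$ is not scattered. This is a contradiction, as $w\le_pu$. ∎

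*Proof of Theorem 1.* Apply Proposition 7 to $Z=Q\times\mathbb Q^d$, for which $L(w,Z)=\mathbf{Pref}(w^{-1}L)$. We get a single integer $n$ such that every scattered quotient $w^{-1}L$ has rank at most $\omega^d\times n$.

We pass to intervals as in [4]. Let $I$ be a scattered interval of $L$, and let $u\le_\ell v$ be words of $I$. If $|w|=\max(|u|,|v|)+1$, then all words of $w\Sigma^*$ compare in the same way with $u$ and with $v$. Hence the part of $L$ between $u$ and $v$ is the union of a finite set and finitely many scattered sets $w(w^{-1}L)$. Its rank is at most $\omega^d\times n$. Since $I$ is a $\zeta$-sum of subsets of such parts,
$$\mathrm{rank}(I)\le\omega^d\times n+1\le\omega^d\times(n+1).\qquad∎$$

## 8 Attaining every smaller rank

*Proof of Theorem 2.* Necessity follows from Theorem 1. For sufficiency, fix $n$ and consider an automaton with states $0,\dots,d$, all final, counters $1,\dots,d+1$, and letters $a_1<\dots<a_{d+1}<b$.

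- In state $i$, the letter $b$ increments counters $1,\dots,i$ and keeps the state.
- In any state, the letter $a_j$ decrements counter $j$ and leads to state $j-1$.

We start in state $0$, with counter $d+1$ equal to $n$ and the others zero. The last counter never increases, so it can be stored in the finite control. This gives an automaton of the required kind with $d$ counters.

Every infinite run has a label ending in $b^\omega$. Otherwise, take the largest $j$ such that $a_j$ occurs infinitely often. From some point on the state is less than $j$, so counter $j$ is decremented infinitely often and never incremented, which is impossible.

It follows that the language accepted from any configuration is well-ordered. Indeed, a descending sequence would have a subsequence converging to the label $ub^\omega$ of an infinite run. Some member $v$ of this subsequence extends $u$, and a later one extends $ub^{|v|}$. The latter is not smaller than $v$, a contradiction.

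Let $\alpha=\omega^d\times x_{d+1}+\dots+\omega\times x_2+x_1$. We show by induction on $\alpha$ that the language $K$ accepted from a configuration with counters at least $x_1,\dots,x_{d+1}$ has rank at least $\alpha$. Let $\beta<\alpha$ have coefficients $y_i$. Let $j$ be the largest index with $y_j\ne x_j$, so that $y_j<x_j$, and let $t=\max_i y_i$. Each word $b^ma_jb^t$ leads to counter values at least $y_1,\dots,y_{d+1}$. Thus $D^\beta(K)$ meets each of the disjoint sets $b^ma_j\Sigma^\infty$, $m\ge0$, and $\mathrm{rank}(K)>\beta$.

Our automaton therefore accepts a well-ordered language of type at least $\omega^{\omega^d\times n}$. Each smaller ordinal is the type of its intersection with a regular language $\{v:v<_\ell u\}$. A product with a deterministic finite automaton completes the proof. ∎

## 9 Computing the rank and the order type

Let $L$ be an infinite scattered context-free language. Removing $\varepsilon$ affects no derivative of positive order. So we may take a reduced grammar in Greibach normal form, with start symbol $S$. We write $L(\gamma)$ for the language generated by a sentential form $\gamma$. Each nonterminal counts as accessible from itself, and a *component* is a class of mutually accessible nonterminals. The languages
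$$K_X=\{w\in\Sigma^*:S\Rightarrow^*wX\gamma\text{ for some }\gamma\},\qquad R_X=\{v\in\Sigma^*:X\Rightarrow^*uXv\text{ for some }u\in\Sigma^*\}$$
are effectively context-free. Since $K_XL(X)\subseteq\mathbf{Pref}(L)$, each $L(X)$ is scattered.

Call $X$ *recursive* if $X\Rightarrow^+uX\gamma$ for some $u\in\Sigma^*$. A nonterminal occurring in such a $\gamma$ *trails* $X$; this relation is decidable. The possible words $u$ are closed under product, so they commute by Proposition 3. As in [5], they are therefore powers of a computable primitive word $u_X$.

**Definition 2.** Every recursive nonterminal $X$ is *$0$-critical*. It is *$1$-critical* if some nonterminal trailing it generates an infinite language and $R_X$ contains two noncommuting words. For $j\ge2$, it is *$j$-critical* if some nonterminal trailing it generates a language of rank at least $\omega^{j-1}$.

**Proposition 8.** *If $X$ is $j$-critical, then $u_X^\omega\in D^{\omega^j}(L(X))$.*

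*Proof.* This is clear for $j=0$. Let $j\ge1$ and $\mu=\omega^{j-1}$. We first find $u\in u_X^+$ and a language $W$ such that
$$uL(X)W\subseteq L(X),\qquad D^\mu(Wt)\ne\emptyset\ \text{ for all }t\in\Sigma^\infty.\tag{6}$$

For $j\ge2$, choose $X\Rightarrow^+uX\gamma$ such that $W=L(\gamma)$ has rank at least $\mu$. We have $D^1(W)\subseteq D^0(Wt)$ and $1+\mu=\mu$, so $D^\mu(Wt)\supseteq D^\mu(W)\ne\emptyset$.

For $j=1$, take derivations witnessing two noncommuting words of $R_X$, and compose them in both orders. This gives $X\Rightarrow^+u_1Xy$ and $X\Rightarrow^+u_1X\bar y$, with $y\ne\bar y$ and $|y|=|\bar y|$. Choose also $X\Rightarrow^+u_2X\gamma$ with $L(\gamma)$ infinite. Put $u=u_1u_2$ and $W=L(\gamma)\{y,\bar y\}$. If $Wt$ were finite, two distinct words $v,\bar v\in L(\gamma)$ would satisfy both $vyt=\bar vyt$ and $v\bar yt=\bar v\bar yt$. Say $\bar v=vz$ with $z\ne\varepsilon$. Then $yt=z^\omega=\bar yt$, a contradiction. So $Wt$ is infinite and (6) holds.

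By (6) and Proposition 2(4), $D^{\mu\times n}(W^n)\ne\emptyset$ for each $n$. As $u^nL(X)W^n\subseteq L(X)$, the set $D^{\mu\times n}(L(X))$ meets $u^n\Sigma^\infty$. These derivatives are closed and decreasing, so they all contain $u^\omega$. Their intersection is $D^{\omega^j}(L(X))$. ∎

**Proposition 9.** *We have $\mathrm{rank}(L(X))\ge\omega^j$ if and only if some $j$-critical nonterminal is accessible from $X$. Moreover,*
$$D^{\omega^j}(L)=D^0\Bigl(\bigcup_{X\ j\text{-critical}}K_Xu_X^\omega\Bigr).\tag{7}$$

*Proof.* The "if" direction and the inclusion $\supseteq$ follow from Proposition 8.

Suppose that no $j$-critical nonterminal is accessible from $X$. We prove $\mathrm{rank}(L(X))<\omega^j$ by induction along the components. If $X$ is not recursive, then $L(X)$ is a finite union of products of languages of rank less than $\omega^j$, and Proposition 2 applies.

Let $X$ be recursive, so that $j\ge1$. In a derivation tree from $X$, take the last node in preorder whose label $Y$ is in the component of $X$. It determines a leftmost derivation $X\Rightarrow^*wY\gamma\Rightarrow w\delta\gamma$ in which $\delta\gamma$ contains no member of that component. Since $X$ is accessible from $Y$, we have $w\in\mathbf{Pref}(u_X^*)$, all symbols of $\gamma$ trail $X$, and all words of $L(\gamma)$ are suffixes of words of $R_X$.

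We claim that $\mathrm{rank}(L(\gamma))\le\omega^{j-1}$. For $j\ge2$, each of its factors has rank less than $\omega^{j-1}$. For $j=1$, either $L(\gamma)$ is finite, or it consists of suffixes of powers of a single word and has rank at most one.

By induction, the finitely many languages $L(\delta)$ have ranks bounded by some $\theta<\omega^j$. For a fixed $w$ there are only finitely many choices of $\delta\gamma$, by the Greibach normal form. Proposition 2 now gives $\mathrm{rank}(L(X))\le\omega^{j-1}+\theta+1<\omega^j$.

For the remaining inclusion, let $w$ be a nonempty finite prefix of some $t\in D^{\omega^j}(L)$. The language $w^{-1}L$ has rank at least $\omega^j$, and it is a finite union of languages $L(\gamma)$ with $S\Rightarrow^*w\gamma$. Hence a $j$-critical nonterminal $X$ is accessible from a symbol of some such $\gamma$. So $K_X$ contains an extension of $w$. As $w$ was arbitrary, $t$ lies in the right-hand side of (7). ∎

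*Proof of Theorem 3.* Commutativity of $R_X$ is decidable: if it contains a nonempty word, with primitive root $z$, test whether $R_X\subseteq z^*$. By Proposition 9, we can therefore compute the $j$-critical nonterminals successively for $j=0,1,\dots$.

For infinite $L$ we compute the rank together with the last nonempty derivative. Since $\mathrm{rank}(L)<\omega^\omega$ by [6], we can find $j$ with $\omega^j\le\mathrm{rank}(L)<\omega^{j+1}$. For each $j$-critical $X$, delete all trailing copies of $u_X$ from the words of $K_X$, as in [8]. The result $\hat K_X\subseteq\mathbf{Pref}(L)$ is scattered and effectively context-free. Since $u_X$ is primitive, the map $w\mapsto wu_X^\omega$ is injective on $\hat K_X$. Put
$$K=\bigcup_X\hat K_X,\qquad F=\bigcup_X\hat K_Xu_X^\omega.$$
A sequence of distinct words $w_i$ converges to $t$ if and only if $w_iu_X^\omega$ does. Hence $D^1(F)=D^1(K)$, while $D^{\omega^j}(L)=D^0(F)$ by (7).

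If $K$ is finite, then the rank of $L$ is $\omega^j$, and its last nonempty derivative is $F$, an explicit finite set of ultimately periodic words. Otherwise $\mathrm{rank}(L)=\omega^j+\mathrm{rank}(K)$, the two languages have the same last nonempty derivative, and we continue with $K$. Each round lowers the sum of the coefficients in the Cantor normal form of the rank by one, so the procedure terminates.

Now let $L$ be well-ordered. If it is finite, we count its words. Otherwise $o(L)=\omega^\alpha\times r+\beta$, where $\alpha=\mathrm{rank}(L)$, $r\ge1$ and $\beta<\omega^\alpha$. Each of the $r$ consecutive blocks of type $\omega^\alpha$ has rank $\alpha$, while its proper initial segments have smaller rank. So the $\alpha$th derivative of a block consists of its supremum alone, and $D^\alpha(L)$ consists of these $r$ suprema. We thus know $\alpha$, $r$ and the largest supremum $t$. Since $t$ is ultimately periodic, $\{w\in L:t<_\ell w\}$ is effectively context-free. It has order type $\beta$ and smaller rank, so $\beta$ can be computed recursively. ∎

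We turn to Theorem 4. Undecidability at rank two for context-free grammars is asserted in the arXiv version of [8], although the later paper [10] lists that problem as open. The following proof needs only one counter. It uses Krob's theorem, as Kuske [13] did for tree-automatic orderings.

*Proof of Theorem 4.* A finite automaton over $\Gamma$ with transition weights in $\mathbb N_0$ defines a function $f:\Gamma^*\to\mathbb N_0\cup\{\infty\}$, the least weight of an accepting path. Equality of two such functions is undecidable [12]. With new letters $a<b$ and $\#$, put
$$F=\{b^naw\#:w\in\Gamma^*,\ |w|\le n\},\qquad F_f=\{b^naw\#:w\in\Gamma^*,\ |w|+f(w)\le n\},$$
and $L_f=F_f\cup F(a^+b\cup b^+a)$. This is effectively a one-counter language: store $n$, then subtract the length of $w$ and, for $F_f$, the weight of a guessed accepting path.

The language $F$ is prefix-free of type $\omega$, and $a^+b\cup b^+a$ has type $\zeta$. So $o(L_f)$ is a sum over $u\in F$ whose summand is $1+\zeta$ if $u\in F_f$ and $\zeta$ otherwise. It has rank two. These singletons and copies of $\zeta$ are exactly the classes of elements at finite distance from each other. The $i$th word of $F$ is in $F_f$ if and only if the $i$th infinite class is immediately preceded by a singleton class. Hence $o(L_f)$ determines $F_f$, and thus $f$. Therefore $o(L_f)=o(L_g)$ if and only if $f=g$. ∎

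## 10 Conclusion

The bound $\omega^2$ for one counter is the case $d=1$ of the optimal bound $\omega^{d+1}$, which needs no assumption of scatteredness. Each additional counter yields new ordinals, while nondeterminism, $\varepsilon$-transitions and nested zero tests yield none. Over all $d$, one obtains exactly the context-free ordinals.

Our algorithm covers all context-free languages, and so the case $d=1$. For $d\ge2$ we have not made the choice of cells effective. We leave open whether scatteredness is decidable, and the rank computable, for these automata.

## References

[1] A. Anand, S. Schmitz, L. Schütze, G. Zetzsche. Verifying unboundedness via amalgamation. LICS 2024. arXiv:2405.10296.

[2] S. L. Bloom, Z. Ésik. Algebraic ordinals. *Fundamenta Informaticae* 99 (2010), 383–407.

[3] R. Bonnet. The reachability problem for vector addition system with one zero-test. MFCS 2011.

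[4] A. Carayol, Z. Ésik. The FC-rank of a context-free language. arXiv:1202.6275.

[5] Z. Ésik. Scattered context-free linear orderings. DLT 2011, 216–227.

[6] Z. Ésik, Sz. Iván. Hausdorff rank of scattered context-free linear orders. LATIN 2012.

[7] K. Gelle, Sz. Iván. The ordinal generated by an ordinal grammar is computable. arXiv:1811.03595.

[8] K. Gelle, Sz. Iván. The order type of scattered context-free orderings of rank one is computable. SOFSEM 2020. arXiv:1907.11573.

[9] R. Guttenberg. Flattability of priority vector addition systems. ICALP 2024. arXiv:2402.09185.

[10] Sz. Iván. Scattered one-counter languges have rank less than $\omega^2$. arXiv:2007.00090.

[11] P. Jančar. Decidability of a temporal logic problem for Petri nets. *Theoretical Computer Science* 74 (1990), 71–93.

[12] D. Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. *International Journal of Algebra and Computation* 4 (1994), 405–425.

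[13] D. Kuske. Isomorphisms of scattered automatic linear orders. CSL 2012, 455–469.

[14] D. Kuske. Logical aspects of the lexicographic order on 1-counter languages. MFCS 2013.

[15] J. Leroux, S. Schmitz. Demystifying reachability in vector addition systems. LICS 2015.

[16] J. Leroux, S. Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS 2019.

[17] K. Reinhardt. Reachability in Petri nets with inhibitor arcs. *Electronic Notes in Theoretical Computer Science* 223 (2008), 239–264.

[18] J. G. Rosenstein. *Linear Orderings*. Academic Press, 1982.
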